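\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of sharp stability for IPM]
{A short proof of sharp asymptotic stability for the incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76S05, 35Q35, 35B35}
\keywords{Porous media equation, stratified density, Lyapunov functional}

\begin{abstract}
Bianchini, Jo, Park and Wang proved that uniformly decreasing stratified densities are
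asymptotically stable for the incompressible porous media (IPM) equation in
$H^k(\T\times\R)$, for every real $k>2$, with convergence in $L^2$ at the rate $t^{-k/2}$.
We give a short, self-contained proof of this theorem.

Stability follows from one Lyapunov functional, with no decay estimate. The functional
contains a weight that Li and Li introduced for the linear profile on $\R^2$. We adapt it to
general profiles and control it by one pointwise symbol bound and one product rule in
$H^{-1}$. The rate then follows from Young's inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The IPM equation near a stratified density}
This paper concerns a density $\rho$ that moves under Darcy's law on the cylinder
$\Omega:=\T\times\R$, where $\T=\R/2\pi\mathbb{Z}$:
\begin{equation}\label{IPM}
\begin{cases}
\rho_t+u\cdot\nabla\rho=0,\qquad \rho(0)=\rho_0,\\
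u=-\nabla p-\rho e_2,\qquad \nabla\cdot u=0,\qquad u\to0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
Every profile $\rho_s(x_2)$ is a steady state with $u=0$. We fix a real number $k>2$, put
$b:=-\rho_s'$, and assume that
\begin{equation}\label{gamma}
\gamma:=\min\Big\{k-2,\ \inf_{\R}b,\ \|b\|_{C^{k+1}}^{-1}\Big\}>0.
\end{equation}
For a perturbation $\theta:=\rho-\rho_s\in H^k$, the system \eqref{IPM} becomes
\begin{equation}\label{theta}
\theta_t+u\cdot\nabla\theta=b\,u_2,\qquad u=(-\partial_2\Psi,\partial_1\Psi),\qquad
\Psi=(-\Delta)^{-1}\partial_1\theta .
\end{equation}

The local theory for IPM goes back to C\'ordoba, Gancedo and Orive \cite{CGO}. Stability of
the profile $-x_2$ under very regular perturbations is due to Elgindi \cite{El} on $\R^2$ and
$\T^2$, and to Castro, C\'ordoba and Lear \cite{CCL} in a channel. The Sobolev exponent was
lowered in \cite{BCP,JK}, and Park \cite{Pa} reached $H^3$ in a channel by using the potential
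energy. Bianchini, Jo, Park and Wang \cite{BJPW} then treated all $k>2$ and all profiles
satisfying \eqref{gamma} on $\Omega$. A channel version with integer $k$ is in \cite{BMN}.
For instability below $H^2$ and ill-posedness in $H^2$, see \cite{KY} and \cite{BCM}.

Two recent papers reach all $k>2$ for the linear profile on $\R^2$. Bianchini, Crin-Barat,
Shou and Wang \cite{BCSW} use isopycnal coordinates and anisotropic Besov spaces to bound
$\nabla u_2$ in $L^1_tL^\infty_x$. Li and Li \cite{LL} avoid that bound by putting the weight
$(1-\partial_2\theta)^{-2k}$ into the top-order energy. Their argument is the closest one to
ours, and we compare the two in Subsection~\ref{overview}.

\subsection{Main theorem}
We first describe the limit, as in \cite{DGL,Pa,BJPW}. Let $f\in C^1(\Omega)$ satisfy
$\inf(-\partial_2f)>0$. Each level set $\{f=s\}$ is then a graph $x_2=\phi(x_1,s)$. The
\emph{measure-preserving stratification} $f^*=f^*(x_2)$ is obtained by flattening every graph
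to its mean height:
\begin{equation}\label{star}
f^*:=\phi_0^{-1},\qquad \phi_0(s):=\frac1{2\pi}\int_\T\phi(x_1,s)\,dx_1 .
\end{equation}
Our purpose is to give a simpler proof of the following result, which is
\cite[Theorem~1.1]{BJPW}.

\begin{theorem}\label{main}
Let $k>2$ be real and let $\rho_s$ satisfy \eqref{gamma}. There are $\varepsilon_0,C>0$,
depending only on $\gamma$ and $k$, with the following property. If
$\|\rho_0-\rho_s\|_{H^k}\le\varepsilon\le\varepsilon_0$, then \eqref{IPM} has a unique
solution with $\rho-\rho_s\in C([0,\infty);H^k)$. It satisfies
\begin{equation}\label{stability}
\sup_{t\ge0}\|\rho(t)-\rho_s\|_{H^k}^2+\int_0^\infty\|u(t)\|_{H^k}^2\,dt\le C\varepsilon^2
\end{equation}
and
\begin{equation}\label{rate}
\|\rho(t)-\rho_0^*\|_{L^2}\le C\varepsilon\,t^{-k/2}\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{BJPW}, the exponent $k$ is fixed. Given $\gamma$, our constants depend on $k$ only
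through an upper bound for it. This dependence is left implicit in \cite{BJPW}. It is present
already for the linearization at $-x_2$, where frequencies near $(1,N)$ and the time
$t=kN^2/2$, with $N\to\infty$, force $C\ge(k/2e)^{k/2}$ in \eqref{rate}.
\end{remark}

\begin{remark}\label{plane}
Our proof of global existence and of \eqref{stability} does not use periodicity. These
statements therefore hold on $\R^2$ as well, for every profile satisfying \eqref{gamma}. This
extends the uniform bound of \cite{BCSW,LL} beyond the linear profile. We do not address the
convergence and critical-space results of those papers.
\end{remark}

\subsection{Overview of the proof}\label{overview}
In \cite{BJPW}, stability and decay are proved together. The $H^k$ energy inequality there
contains $\|\nabla u_2\|_{L^\infty}\|\theta\|_{H^k}^2$. Integrating this term in time takes a
chain of time-averaged decay estimates, separate energy estimates for $\partial_{11}\theta$
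and $\partial_{12}\theta$, and a second bootstrap inside the first. We prove stability first
and decay afterwards, and none of these steps is needed.

\subsubsection{Stability}
The linear part of \eqref{theta} dissipates the quantity
\[
\cD:=\|\partial_1\theta\|_{H^{k-1}},
\]
so any nonlinear term of size $\|\theta\|_{H^k}\cD^2$ can be absorbed. We work with the
vertical displacement and the weight
\begin{equation}\label{zeta}
\zeta:=x_2-\rho_s^{-1}(\rho),\qquad w:=(1-\partial_2\zeta)^{-2k}.
\end{equation}
For every profile, $\zeta_t+u\cdot\nabla\zeta=u_2$. Let $\Lambda:=(-\Delta)^{1/2}$. In the
energy estimate for $\Lambda^k\zeta$, the only term that cannot be absorbed is
$k\int\partial_2u_2|\Lambda^k\zeta|^2dx$, and the weight cancels it exactly. The Lyapunov
functional is $\int w|\Lambda^k\zeta|^2dx$ plus a multiple of the potential energy.

When $\rho_s=-x_2$ we have $\zeta=\theta$, and both the weight and the cancellation are those
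of \cite{LL}. A related substitution was used earlier for non-resistive MHD \cite{Zh}, and the
displacement, written in isopycnal coordinates, is the unknown of \cite{BCSW}.

The remaining difficulty is that $w$ is rough and multiplies every other term. In \cite{LL},
$w$ is expanded in a power series, and the resulting multilinear Fourier integrals of all
orders are estimated case by case, according to which frequencies are largest. Our main
simplification is to separate the weight from the commutator. Lemma~\ref{commutator} bounds
the commutator remainder against an \emph{arbitrary} function $g$, in terms of $\|g\|_{L^2}$
and $\|\partial_1g\|_{H^{-1}}$. It starts from a Taylor expansion of the symbol, as in
\cite{BJPW,LL}, but it needs no splitting of frequencies. The weight then enters through
$\|\partial_1(w\Lambda^k\zeta)\|_{H^{-1}}$, which the product rule controls
(Lemma~\ref{weight}).

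\subsubsection{Convergence}
We follow \cite{Pa,BJPW} in bounding the potential energy $\cE$ by
$\|\partial_1\theta\|_{L^2}^2$ and interpolating. In \cite{BJPW}, $\cE$ is a renormalized
limit, which calls for spatial decay estimates, approximation of the data, and continuity of
$f\mapsto f^*$. We integrate instead the nonnegative energy density of Holliday and McIntyre
\cite{HM}, which makes sense directly for $H^k$ solutions. The bound by
$\|\partial_1\theta\|_{L^2}^2$ holds because $\rho-\rho_0^*$ vanishes somewhere on each
horizontal circle. Young's inequality then gives $\frac{d}{dt}(t^k\cE)\le C\cD^2$, and
\eqref{rate} follows from \eqref{stability}.

\subsection{Notations}
Constants $c,C,\delta_0>0$ depend only on $\gamma$ and $k$. We write $A\lesssim B$ for
$A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Frequencies lie in
$\mathbb{Z}\times\R$, and integrals over frequencies include the sum over $\mathbb{Z}$. We set
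$\jb{\xi}:=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^s}:=\|(1-\Delta)^{s/2}f\|_{L^2}$. Both the $L^2$
product and the pairing of $H^{-1}$ with $H^1$ are denoted by $(\cdot,\cdot)$. Finally,
\[
D_t:=\partial_t+u\cdot\nabla,\qquad m:=\lfloor k\rfloor\ge2 .
\]
Of the regularity in \eqref{gamma}, we only use $\|b\|_{C^{m+1}}\lesssim1$.

\section{Preliminaries}\label{prelim}

\subsection{Sobolev inequalities}
Since $k-1>1$, the Cauchy--Schwarz inequality gives
$\|\widehat f\|_{L^1}\lesssim\|f\|_{H^{k-1}}$. Thus $H^{k-1}\subset L^\infty$ and
$H^k\subset C^1$. By Young's convolution inequality,
\begin{equation}\label{trilinear}
\iint\big(\jb{\eta}^{k-1}+\jb{\mu}^{k-1}\big)
|\widehat{f_1}(\eta)|\,|\widehat{f_2}(\mu)|\,|\widehat{f_3}(\eta+\mu)|\,d\eta\,d\mu
\lesssim\|f_1\|_{H^{k-1}}\|f_2\|_{H^{k-1}}\|f_3\|_{L^2}.
\end{equation}
In particular, $H^{k-1}$ is an algebra. Next, $H^{k-2}\subset L^p$ for some $p>2$, and
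$H^1\subset L^q$ for all $2\le q<\infty$. Hence
\begin{equation}\label{product}
\|fg\|_{L^2}\lesssim\|f\|_{H^{k-2}}\|g\|_{H^1}.
\end{equation}
By the Leibniz rule and interpolation, multiplication by $b$ or by $1/b$ is bounded on $H^s$
for $0\le s\le m+1$.

The velocity in \eqref{theta} satisfies $|\widehat u|=|\xi_1||\xi|^{-1}|\widehat\theta|$ and
$\widehat{u_2}=-\xi_1^2|\xi|^{-2}\widehat\theta$. Therefore $\|u\|_{H^s}\le\|\theta\|_{H^s}$
for all $s$, and
\begin{equation}\label{velocity}
\begin{gathered}
\|\nabla u\|_{L^\infty}\lesssim\cD,\qquad \|u\|_{H^k}^2\simeq\|u\|_{L^2}^2+\cD^2,\\
\|\partial_1\theta\|_{H^{-1}}\le\|u\|_{L^2},\qquad (u_2,\theta)=-\|u\|_{L^2}^2 .
\end{gathered}
\end{equation}

The two lemmas of this section are standard, and they are trivial when $b\equiv1$. The first
is a form of G\aa rding's inequality.

\begin{lemma}\label{garding}
For $f\in H^{k-1}$,
\[
\big(\Lambda^{k-1}(f/b),\Lambda^{k-1}f\big)\ge c\|f\|_{H^{k-1}}^2-C\|f\|_{H^{-1}}^2 .
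\]
\end{lemma}

\begin{proof}
For $\lambda\ge1$, equip $H^s$ with the Hilbert norm
$\|f\|_{s,\lambda}:=\|(\lambda^2-\Delta)^{s/2}f\|_{L^2}$. The function $q:=1/\gamma-1/b$ takes
values in $[0,1/\gamma-\gamma]$. Since
$\|f\|_{m,\lambda}^2=\sum_j\binom mj\lambda^{2(m-j)}\|\nabla^jf\|_{L^2}^2$, the Leibniz rule
gives
\[
\|qf\|_{s,\lambda}\le(1/\gamma-\gamma+C/\lambda)\|f\|_{s,\lambda}
\]
for $s=0$ and $s=m$. By interpolation, the same bound holds for $s=k-1$. Fix $\lambda$ with
$C/\lambda\le\gamma/2$. Then
\[
(f/b,f)_{k-1,\lambda}=\gamma^{-1}\|f\|_{k-1,\lambda}^2-(qf,f)_{k-1,\lambda}
\ge\tfrac\gamma2\|f\|_{H^{k-1}}^2 .
\]
As $0\le(\lambda^2+|\xi|^2)^{k-1}-|\xi|^{2k-2}\lesssim\jb{\xi}^{2k-4}$, the left-hand side
differs from the product in the statement by at most
$C\|f\|_{H^{k-2}}^2\le\frac\gamma4\|f\|_{H^{k-1}}^2+C'\|f\|_{H^{-1}}^2$.
\end{proof}

\subsection{The vertical displacement}
We compare $\theta$ with the function $\zeta$ defined in \eqref{zeta}.

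\begin{lemma}\label{displacement}
There is $\delta_0>0$ such that, if $\|\theta\|_{H^k}\le\delta\le\delta_0$, then
$|\zeta|\simeq|\theta|$ pointwise and
\begin{equation}\label{compare}
\|\zeta\|_{H^k}\simeq\|\theta\|_{H^k},\qquad
\|\partial_1\zeta-\partial_1\theta/b\|_{H^{k-1}}\lesssim\delta\cD,\qquad
\|\partial_1\zeta\|_{H^{k-1}}\lesssim\cD .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Phi(y,s)$ satisfies $\|\Phi\|_{C^{m+1}(\R^2)}\lesssim1$ and $\Phi(y,0)=0$. Then
\begin{equation}\label{chain}
\|\Phi(x_2,f)\|_{H^m}\lesssim\|f\|_{H^m}\qquad\text{whenever }\|f\|_{H^m}\le1 .
\end{equation}
Indeed, apply at most $m$ derivatives. The terms in which $f$ is not differentiated are
$(\partial_y^j\Phi)(x_2,f)=O(|f|)$. Every other term is a bounded function times a product of
$n\ge1$ derivatives of $f$, each of positive order, with total order at most $m$. If $n=1$, it
is bounded in $L^2$ by $C\|f\|_{H^m}$. If $n\ge2$, each factor is bounded in
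$H^1\subset L^{2n}$ by $C\|f\|_{H^m}$. This proves \eqref{chain}.

Now $\zeta=F(x_2,\theta)$ and $\theta=G(x_2,\zeta)$, where
\[
F(y,s):=y-\rho_s^{-1}(\rho_s(y)+s),\qquad G(y,s):=\rho_s(y-s)-\rho_s(y).
\]
Both functions vanish at $s=0$ and have bounded derivatives of orders $1,\dots,m+2$. In
particular, $|\zeta|\simeq|\theta|$. Since $\partial_sF(y,0)=1/b(y)$, we may apply
\eqref{chain} to $\partial_sF-1/b$ and to $\partial_yF$. This gives
\[
\nabla\zeta=(1/b+r_1)\nabla\theta+r_2e_2,\qquad
\|r_1\|_{H^m}+\|r_2\|_{H^m}\lesssim\|\theta\|_{H^k}.
\]
Because $H^m\subset H^{k-1}$ and $H^{k-1}$ is an algebra, we obtain
$\|\zeta\|_{H^k}\lesssim\|\theta\|_{H^k}$ and the last two bounds in \eqref{compare}. For
small $\delta_0$ we then have $\|\zeta\|_{H^k}\le1$, and the same argument with $G$ in place
of $F$ gives $\|\theta\|_{H^k}\lesssim\|\zeta\|_{H^k}$.
\end{proof}

\section{Local well-posedness}\label{local}

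We use the method of characteristics in the following classical form (see, e.g., \cite{DL}).
Let $u\in L^\infty(0,T;W^{1,\infty})$ be divergence free, and let $X_t$ be its flow, which
preserves measure. Let $f,g\in L^\infty(0,T;L^2)$, with $f$ weakly continuous in time, and
suppose that $f_t+\nabla\cdot(uf)=g$ in distributions. Then
\begin{equation}\label{characteristics}
f(t)\circ X_t=f(0)+\int_0^tg(\tau)\circ X_\tau\,d\tau .
\end{equation}
Hence $f\in C([0,T];L^2)$, and $f$ is absolutely continuous along almost every trajectory. So
$D_t$ obeys the product and chain rules on such functions. This justifies the energy
identities below for $H^k$ solutions, with no smoothing of the data.

\begin{proposition}\label{lwp}
For each $A>0$ there is $T>0$ such that, if $\|\theta_0\|_{H^k}\le A$, then \eqref{theta} has
a solution $\theta\in C([0,T];H^k)$ with $\theta(0)=\theta_0$. Solutions in this class are
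unique on any time interval.
\end{proposition}

\begin{proof}
We recall the usual argument (cf.\ \cite[Chapter~3]{MB}). In this proof, constants may also
depend on $A$. We need the Kato--Ponce type bound
\begin{equation}\label{KP}
\|[\Lambda^k,u\cdot\nabla]f\|_{L^2}\lesssim\|\theta\|_{H^k}\|f\|_{H^k},
\end{equation}
which follows from the time-independent Lemma~\ref{commutator} below.

Let $P_N$ be the projection onto frequencies $|\xi|\le N$. Solve the ordinary differential
equation $\partial_t\theta^N=P_N(bu_2^N-u^N\cdot\nabla\theta^N)$ in $P_NL^2$, with datum
$P_N\theta_0$. By \eqref{KP}, the quantity
$Y:=\|\theta^N\|_{L^2}^2+\|\Lambda^k\theta^N\|_{L^2}^2$ satisfies $Y'\lesssim Y+Y^{3/2}$. So
$\theta^N$ is bounded in $H^k$ on an interval $[0,T]$, uniformly in $N$. There it solves
\eqref{theta} up to an error $O(N^{1-k})$ in $L^2$. For $N'\ge N$, the $L^2$ energy estimate
gives
\[
\frac{d}{dt}\|\theta^N-\theta^{N'}\|_{L^2}^2\lesssim\|\theta^N-\theta^{N'}\|_{L^2}^2+N^{2-2k}.
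\]
Thus $\theta^N$ converges in $C([0,T];H^s)$, for every $s<k$, to a solution
$\theta\in L^\infty(0,T;H^k)$. The same estimate without the error term gives uniqueness.
Finally, $D_t\Lambda^k\theta\in L^\infty(0,T;L^2)$ by \eqref{KP}, so
$\Lambda^k\theta\in C([0,T];L^2)$ by \eqref{characteristics}.
\end{proof}

Such a solution has $\theta_t\in C([0,T];H^{k-1})$, so $\rho$ is $C^1$ in $(t,x)$.

\section{Weighted high regularity estimate}\label{high}

We first show that, once one explicit term is removed, the commutator carries a horizontal
derivative in addition to the one contained in $u$.

\begin{lemma}\label{commutator}
Let $\theta,f\in H^k$, let $u$ be as in \eqref{theta}, and set
\[
R(f):=[\Lambda^k,u\cdot\nabla]f-k\,\partial_2u_2\,\Lambda^kf .
\]
Then $R(f)\in L^2$, and for every $g\in L^2$,
\begin{equation}\label{dual}
|(R(f),g)|\lesssim\cD\,\Big(\|\partial_1f\|_{H^{k-1}}\|g\|_{L^2}
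+\|f\|_{H^k}\|\partial_1g\|_{H^{-1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the frequency of $\Psi$, let $\mu$ be that of $f$, and put $\xi=\eta+\mu$. As a
bilinear expression in $(\Psi,f)$, the product $u\cdot\nabla f$ has the symbol
\[
\omega:=\eta_2\mu_1-\eta_1\mu_2=\xi_2\mu_1-\xi_1\mu_2 .
\]
Hence, up to a normalizing constant,
\[
\widehat{R(f)}(\xi)=\int M\,\widehat\Psi(\eta)\widehat f(\xi-\eta)\,d\eta,\qquad
M:=(|\xi|^k-|\mu|^k)\,\omega+k\eta_1\eta_2|\mu|^k .
\]
Since $k>2$, Taylor's formula gives
\[
|\xi|^k-|\mu|^k=k|\mu|^{k-2}\mu\cdot\eta+r,\qquad |r|\lesssim|\eta|^2(|\eta|+|\mu|)^{k-2}.
\]
In the sum $(\mu\cdot\eta)\,\omega+\eta_1\eta_2|\mu|^2$, the terms containing $\mu_2^2$
cancel. We are left with
\[
M=r\,(\xi_2\mu_1-\xi_1\mu_2)
+k|\mu|^{k-2}\mu_1\big(2\eta_1\eta_2\mu_1+(\eta_2^2-\eta_1^2)\mu_2\big).
\]
Every term now has a factor $\mu_1$ or $\xi_1$. Using $\jb{\xi}\le\jb{\eta}+\jb{\mu}$, we
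conclude that, for all $\eta$ and $\mu$,
\[
|M|\lesssim|\eta|^2\big(\jb{\eta}^{k-1}+\jb{\mu}^{k-1}\big)
\Big(|\mu_1|+|\mu|\frac{|\xi_1|}{\jb{\xi}}\Big).
\]
Note that $|\eta|^2\widehat\Psi=\widehat{\partial_1\theta}$. We apply \eqref{trilinear} to the
triples
\[
(\partial_1\theta,\ \partial_1f,\ g)\qquad\text{and}\qquad
\big(\partial_1\theta,\ \Lambda f,\ (1-\Delta)^{-1/2}\partial_1g\big)
\]
and obtain \eqref{dual}. Since $\|\partial_1g\|_{H^{-1}}\le\|g\|_{L^2}$, this also shows that
$\|R(f)\|_{L^2}\lesssim\cD\|f\|_{H^k}$.
\end{proof}

In the rest of this section and in Section~\ref{energy}, $\theta\in C([0,T];H^k)$ is a
solution of \eqref{theta} with
\begin{equation}\label{small}
\sup_{0\le t\le T}\|\theta(t)\|_{H^k}\le\delta\le\delta_0 .
\end{equation}
We take $\delta_0\le1$ so small that Lemma~\ref{displacement} applies,
$|\partial_2\zeta|\le1/2$, and $|\partial_2\theta|\le\gamma/2$. We write
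\[
Z:=\Lambda^k\zeta,\qquad J:=1-\partial_2\zeta,\qquad w=J^{-2k}.
\]
Then $J\simeq w\simeq1$, and \eqref{compare} gives
\begin{equation}\label{Z}
\|Z\|_{L^2}\lesssim\delta,\qquad \|\partial_1Z\|_{H^{-1}}\lesssim\cD .
\end{equation}
The next lemma shows that multiplying $Z$ by $w$ changes $\partial_1Z$ very little.

\begin{lemma}\label{weight}
Under \eqref{small}, we have $\|\partial_1(wZ)-\partial_1Z\|_{H^{-1}}\lesssim\delta\cD$.
\end{lemma}

\begin{proof}
The function $v:=w-1$ satisfies $|v|\lesssim\delta$ and
$|\partial_iv|\lesssim|\partial_i\partial_2\zeta|$ for $i=1,2$. For a test function $\varphi$,
\eqref{product} and \eqref{compare} therefore give
\[
\|v\varphi\|_{H^1}\lesssim\delta\|\varphi\|_{H^1},\qquad
\|\varphi\,\partial_1v\|_{L^2}\lesssim\|\partial_1\partial_2\zeta\|_{H^{k-2}}\|\varphi\|_{H^1}
\lesssim\cD\|\varphi\|_{H^1}.
\]
By \eqref{Z}, both terms on the right of
\[
(\partial_1(vZ),\varphi)=(\partial_1Z,v\varphi)+(Z,\varphi\,\partial_1v)
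\]
are bounded by $C\delta\cD\|\varphi\|_{H^1}$.
\end{proof}

\begin{proposition}\label{top}
If \eqref{small} holds and $\delta_0$ is small enough, then $\int_\Omega wZ^2dx$ is absolutely
continuous on $[0,T]$, and almost everywhere
\begin{equation}\label{topineq}
\frac{d}{dt}\int_\Omega wZ^2\,dx\le-c\,\cD^2+C\|u\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $D_t\rho=0$ and $D_tx_2=u_2$, we have $D_t\zeta=u_2$. Applying $\Lambda^k$ and
$\partial_2$ to this equation gives
\[
D_tZ=-k\,\partial_2u_2\,Z+\Lambda^ku_2-R(\zeta),\qquad
D_tJ=-\partial_2u_2\,J+\partial_2u_1\,\partial_1\zeta .
\]
Both right-hand sides lie in $L^\infty(0,T;L^2)$, and the second one is bounded. So
\eqref{characteristics} applies to $Z$ and to $J-1$. In $D_t(J^{-2k}Z^2)$ the two terms
containing $\partial_2u_2$ cancel, and we obtain
\begin{align*}
\frac12\frac{d}{dt}\int_\Omega wZ^2\,dx
&=(\Lambda^ku_2,wZ)-(R(\zeta),wZ)
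-k\int_\Omega\frac wJ\,\partial_2u_1\,\partial_1\zeta\,Z^2\,dx\\
&=:I_1+I_2+I_3 .
\end{align*}

\textbf{Estimate for $I_1$.} We have $\Lambda^ku_2=\partial_1\Lambda^{k-2}\partial_1\theta$
and $\|\Lambda^{k-2}\partial_1\theta\|_{H^1}\le\cD$. We integrate by parts and use, in this
order, Lemma~\ref{weight}, the bound \eqref{compare}, and Lemma~\ref{garding} together with
\eqref{velocity}:
\begin{align*}
I_1=-\big(\Lambda^{k-2}\partial_1\theta,\partial_1(wZ)\big)
&\le-\big(\Lambda^{k-1}\partial_1\theta,\Lambda^{k-1}\partial_1\zeta\big)+C\delta\cD^2\\
&\le-\big(\Lambda^{k-1}\partial_1\theta,\Lambda^{k-1}(\partial_1\theta/b)\big)+C\delta\cD^2\\
&\le-c\,\cD^2+C\|u\|_{L^2}^2+C\delta\cD^2 .
\end{align*}

\textbf{Estimate for $I_2$.} By \eqref{Z} and Lemma~\ref{weight}, the function $g:=wZ$
satisfies $\|g\|_{L^2}\lesssim\delta$ and $\|\partial_1g\|_{H^{-1}}\lesssim\cD$. Thus
\eqref{dual} and \eqref{compare} give $|I_2|\lesssim\delta\cD^2$.

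\textbf{Estimate for $I_3$.} By \eqref{velocity}, \eqref{compare} and \eqref{Z},
\[
|I_3|\lesssim\|\nabla u\|_{L^\infty}\|\partial_1\zeta\|_{L^\infty}\|Z\|_{L^2}^2
\lesssim\delta^2\cD^2 .
\]

For small $\delta_0$, the three bounds add up to \eqref{topineq}.
\end{proof}

\section{Potential energy analysis}\label{energy}

Call $\sigma\in C^1(\R)$ a \emph{reference profile} if $\gamma/2\le-\sigma'\le2/\gamma$ and
$\sigma-\rho_s\in L^2(\R)$. For example, $\rho_s$ is one. Following \cite{HM}, we define the
potential energy relative to $\sigma$ by
\[
\cE_\sigma(t):=\int_\Omega e_\sigma(x_2,\rho(t,x))\,dx,\qquad
e_\sigma(y,s):=\int_{\sigma(y)}^s\big(y-\sigma^{-1}(\tau)\big)\,d\tau .
\]

\begin{lemma}\label{potential}
For every reference profile $\sigma$,
\[
\cE_\sigma(t)\simeq\|\rho(t)-\sigma\|_{L^2}^2,\qquad
\frac{d}{dt}\cE_\sigma(t)=-\|u(t)\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The integrand $y-\sigma^{-1}(\tau)$ vanishes at $\tau=\sigma(y)$, and its derivative in $\tau$
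lies in $[\gamma/2,2/\gamma]$. Hence $e_\sigma(y,s)\simeq(s-\sigma(y))^2$ and
$\partial_ye_\sigma(y,s)=s-\sigma(y)$. The first claim follows. Since $D_t\rho=0$, we also get
$D_t[e_\sigma(x_2,\rho)]=u_2(\rho-\sigma)$, which belongs to $C([0,T];L^1)$. Integrating along
the flow gives
\[
\frac{d}{dt}\cE_\sigma=(u_2,\theta)+(u_2,\rho_s-\sigma).
\]
The first term equals $-\|u\|_{L^2}^2$ by \eqref{velocity}. The second vanishes, because
$u_2=\partial_1\Psi$ and $\rho_s-\sigma$ does not depend on $x_1$.
\end{proof}

\begin{lemma}\label{poincare}
Under \eqref{small}, $\rho_0^*$ is a reference profile, and
\begin{equation}\label{poin}
\|\rho(t)-\rho_0^*\|_{L^2}\le2\pi\|\partial_1\theta(t)\|_{L^2}\qquad\text{for }0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\gamma\le b\le1/\gamma$, so $\gamma\le1$ and
$\gamma/2\le-\partial_2\rho\le2/\gamma$. The relation $\rho(t,x_1,\phi(t,x_1,s))=s$ therefore
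defines a $C^1$ function $\phi$ with $\gamma/2\le-\partial_s\phi\le2/\gamma$. By \eqref{star},
$-(\rho_0^*)'$ obeys the same bounds. Differentiating the relation in $t$ and in $x_1$, and
using $D_t\rho=0$, we find
\[
\phi_t=u_2-u_1\partial_1\phi=\frac{\partial}{\partial x_1}\big[\Psi(t,x_1,\phi(t,x_1,s))\big].
\]
So the mean height of each level curve is constant in time.

Fix $t$ and $y\in\R$. The curve $\{\rho(t)=\rho_0^*(y)\}$ has mean height $y$, so it meets the
circle $\{x_2=y\}$. In other words, $\rho(t,\cdot,y)-\rho_0^*(y)$ has a zero on $\T$. Hence
\[
\int_\T|\rho(t,x_1,y)-\rho_0^*(y)|^2\,dx_1\le(2\pi)^2\int_\T|\partial_1\theta(t,x_1,y)|^2\,dx_1 .
\]
Integration in $y$ gives \eqref{poin}. It also shows that
$\rho_0^*-\rho_s=\theta-(\rho-\rho_0^*)$ is in $L^2$.
\end{proof}

\begin{proposition}\label{decay}
Under \eqref{small},
\[
t^k\|\rho(t)-\rho_0^*\|_{L^2}^2\lesssim\int_0^t\cD(\tau)^2\,d\tau\qquad\text{for }0\le t\le T.
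\]
\end{proposition}

\begin{proof}
Let $\cE:=\cE_{\rho_0^*}$. Lemmas~\ref{potential} and~\ref{poincare}, interpolation between
$H^{-1}$ and $H^{k-1}$, and \eqref{velocity} give
\[
\cE\lesssim\|\partial_1\theta\|_{L^2}^2\le\|u\|_{L^2}^{2-2/k}\,\cD^{2/k}.
\]
By Lemma~\ref{potential} and Young's inequality,
\[
\frac{d}{dt}(t^k\cE)=kt^{k-1}\cE-t^k\|u\|_{L^2}^2
\le C\big(t^k\|u\|_{L^2}^2\big)^{1-\frac1k}(\cD^2)^{\frac1k}-t^k\|u\|_{L^2}^2\le C\cD^2 .
\]
We integrate from $0$ to $t$ and use $\cE\simeq\|\rho-\rho_0^*\|_{L^2}^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta_0$ as in Proposition~\ref{top}. Let $\theta\in C([0,T^*);H^k)$ be the unique
maximal solution given by Proposition~\ref{lwp}. Suppose that
$\|\theta\|_{H^k}\le\delta_0$ on $[0,T]$ for some $T<T^*$. On this interval, define
\[
\cL:=\int_\Omega w|\Lambda^k\zeta|^2\,dx+K\cE_{\rho_s},
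\]
where $K$ exceeds the constant $C$ in \eqref{topineq} by $1$. Lemmas~\ref{displacement}
and~\ref{potential} give
\[
\cL\simeq\|\Lambda^k\zeta\|_{L^2}^2+\|\zeta\|_{L^2}^2\simeq\|\theta\|_{H^k}^2 .
\]
Proposition~\ref{top} and Lemma~\ref{potential} give
\[
\frac{d}{dt}\cL\le-c\,\cD^2-\|u\|_{L^2}^2 .
\]
In view of \eqref{velocity}, there is thus $C_0\ge1$, independent of $T$, such that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|\theta(t)\|_{H^k}^2+\int_0^T\|u\|_{H^k}^2\,dt\le C_0^2\varepsilon^2 .
\end{equation}

Take $\varepsilon_0:=\delta_0/(2C_0)$. Then $\|\theta(0)\|_{H^k}\le\delta_0/2$, and
\eqref{apriori} improves the assumed bound $\delta_0$ to $\delta_0/2$. By continuity,
\eqref{apriori} holds for every $T<T^*$. Proposition~\ref{lwp} then forces $T^*=\infty$, which
proves \eqref{stability}. Finally, Proposition~\ref{decay} gives
$t^k\|\rho(t)-\rho_0^*\|_{L^2}^2\lesssim\varepsilon^2$ for all $t>0$, which is \eqref{rate}.
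\end{proof}

To verify Remark~\ref{plane}, note that the proof of \eqref{stability} used only
Sections~\ref{prelim}--\ref{high} and Lemma~\ref{potential} with $\sigma=\rho_s$. These apply
without change on $\R^2$. The frequencies then range over $\R^2$, and $\widehat\Psi$ in
Lemma~\ref{commutator} stands for the function $i\eta_1|\eta|^{-2}\widehat\theta(\eta)$.

\end{document}
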